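\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\title[Vector bundles over classifying spaces]{Vector bundles over classifying spaces of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\calp}{\mathcal P}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\con}{\operatorname{con}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Or}{\operatorname{Or}}

\begin{document}

\begin{abstract}
Let $G$ be a discrete group with a finite model for proper actions. We determine the Grothendieck group $\IK(BG)$ of finite dimensional complex vector bundles over $BG$. It embeds into $K^0(BG)$, and its image can be recognized on cyclic subgroups, or from the $\lambda$-ring $K^0(BG)$ alone. The group $\IK(BG)$ is finitely generated if no centralizer of a non-trivial element of prime power order has rational cohomology in a positive even degree, and it is uncountable otherwise. These results follow from a classification, in an explicit stable range, of vector bundles over Borel constructions of proper actions. For finite $G$ we recover a theorem of Jackowski and Oliver.
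\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

For a connected $CW$-complex $Z$ let $\IK(Z)$ be the Grothendieck group of finite dimensional complex vector bundles over $Z$, and let $K^0(Z)=[Z,\IZ\times BU]$. The natural map
\[
\beta\colon \IK(Z)\to K^0(Z)
\]
is bijective if $Z$ is finite dimensional. The classifying space of a group with torsion is never finite dimensional. Joachim and L\"uck~\cite{JL} computed $K^*(BG)$ up to finite groups for a large class of discrete groups $G$, and their answer contains copies of the $p$-adic integers $\IZ_p$. In this paper we decide which of these classes come from vector bundles, and to what extent a bundle is determined by its class.

We write $R(P)$ for the complex representation ring of a finite group $P$. If $P$ has prime power order, it is a subring of $K^0(BP)$. An element $a$ of a $\lambda$-ring is \emph{$\lambda$-finite} if $\lambda^k(a)=0$ for all large $k$. Let $\con_p(G)$ be the set of conjugacy classes of elements $g\neq1$ of $p$-power order, $C_G\langle g\rangle$ the centralizer of $g$, and $\underline EG$ the classifying space for proper actions. The following result is proved in Section~\ref{sec:formula}.

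\begin{theorem}[Vector bundles over classifying spaces]\label{the:main}
Let $G$ be a discrete group with a finite model for $\underline EG$. For a prime $p$ put
\[
c_p=|\con_p(G)|,\qquad
e_p=\sum_{(g)\in\con_p(G)}\ \sum_{i\ge1}\dim_\IQ H^{2i}(BC_G\langle g\rangle;\IQ).
\]
\begin{enumerate}
\item There is an exact sequence
\[
0\to\IK(BG)\xrightarrow{\beta}K^0(BG)\to\prod_p(\IZ_p/\IZ)^{c_p}\to0.
\]
A class lies in the image of $\beta$ if and only if it restricts to a virtual representation on every cyclic subgroup of prime power order, and if and only if it is a difference of two $\lambda$-finite classes.
\item There is an exact sequence
\[
0\to A\to K^0(G\backslash\underline EG)\to\IK(BG)\to
B\times\prod_p\bigl(\IZ^{c_p}\times\IZ_p^{\,e_p}\bigr)\to C\to0,
\]
in which $A$, $B$, $C$ are the finite groups of the sequence for $K^0(BG)$ in~\cite[Theorem~0.1]{JL}.
\item If $e_p=0$ for all $p$, then $\IK(BG)$ is finitely generated, and the $G$-vector bundles over $\underline EG$ generate a subgroup of finite index. Otherwise there are $2^{\aleph_0}$ vector bundles over $BG$ with the same rank and the same integral Chern classes, no two of which are stably isomorphic.
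\end{enumerate}
\end{theorem}

The hypothesis holds for arithmetic groups, hyperbolic groups and mapping class groups; see~\cite{JL} for references. In the formula for $K^0(BG)$ the factor belonging to $p$ is $\IZ_p^{\,c_p+e_p}$. So passing to vector bundles undoes the completion in degree zero of the cohomology of the centralizers, and in no other degree.

Let $X$ be a proper $G$-$CW$-complex. Throughout the paper $G\backslash X$ is non-empty and connected, and $X_G=EG\times_GX$. A \emph{local pair} $(P,x)$ consists of a subgroup $P\subseteq G$ of prime power order, possibly trivial, and a point $x\in X^P$. The orbit map $G/P\to X$ induces a map $BP\to X_G$. We write $a_{P,x}\in K^0(BP)$ for the pullback of $a\in K^0(X_G)$. The next two theorems are proved in Section~\ref{sec:class}.

\begin{theorem}[Decompletion Theorem]\label{the:decompletion}
Let $X$ be a finite dimensional proper $G$-$CW$-complex whose isotropy groups have bounded order. Then $\beta\colon\IK(X_G)\to K^0(X_G)$ is injective, and the following are equivalent for $a\in K^0(X_G)$.
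\begin{enumerate}[(a)]
\item The class $a$ lies in the image of $\beta$.
\item For every local pair $a_{P,x}$ lies in $R(P)$, and the multiplicities of the irreducible representations in the elements $a_{P,x}$ form a bounded set of integers.
\item Condition (b) holds for the local pairs with $P$ cyclic.
\item The class $a$ is a difference of two $\lambda$-finite classes.
\end{enumerate}
\end{theorem}

No cocompactness is needed here. For instance, the theorem applies to $BG$ for every group of finite virtual cohomological dimension.

Call $a\in K^0(X_G)$ \emph{$m$-ample} if each $a_{P,x}$ is the class of a representation containing every irreducible representation of $P$ at least $m$ times. A bundle is $m$-ample if its class is. For a finite group $H$ let $s(H)$ be the largest exponent in the prime factorization of $|H|$, with $s(1)=0$. Let $D(X)$ be the supremum of $j+s(H)$ over the equivariant cells $G/H\times D^j$ of $X$.

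\begin{theorem}[Classification Theorem]\label{the:classification}
Let $X$ be a proper $G$-$CW$-complex, and let $m\ge1$ satisfy $2m\ge D(X)$.
\begin{enumerate}
\item Every $m$-ample class in $K^0(X_G)$ is the class of a vector bundle, and this bundle is unique up to isomorphism.
\item If $f\colon X_G\to BU(n)$ classifies an $m$-ample bundle, then
\[
\pi_i\bigl(\map(X_G,BU(n)),f\bigr)\cong K^{-i}(X_G)\qquad\text{for }1\le i\le 2m-D(X).
\]
\end{enumerate}
\end{theorem}

For free actions this is the classical stable range for complex vector bundles.

Adams~\cite{Adams} introduced $\lambda$-finite classes into the study of $BG$ for finite $G$. Dwyer and Zabrodsky~\cite{DZ} classified the bundles over the classifying space of a finite $p$-group. The closest earlier work is that of Jackowski and Oliver~\cite{JO}, who computed $\IK(BG)$ for compact Lie groups. For $p$-local finite groups see~\cite{CCM}. Our treatment of a single isotropy group follows the strategy of~\cite{JO}, using the higher limits of~\cite{JMO}. What we add is a connectivity estimate that is uniform over the cells of $X$, and its consequences for infinite groups. We do not classify bundles outside the stable range, and we do not compute $\IK(BG)$ when the finite subgroups have unbounded order; see Remark~\ref{rem:sharp}.

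\section{Some preliminaries about spaces of lifts}

A $k$-connected space is understood to be non-empty. Turn $BU(n)\to BU$ into a fibration. Its fiber $F=U/U(n)$ is $2n$-connected. Represent a class $a\in K^0(Z)$ of rank $n$ by a map $Z\to BU$. For a space $Y$ over $Z$ let $\Gamma(Y)$ be the space of lifts of $Y\to Z\to BU$ to $BU(n)$. It is the fiber of
\[
\map(Y,BU(n))\to\map(Y,BU)
\]
over the given map. If $\Gamma(Z)$ is $0$-connected, then $a$ is the class of exactly one vector bundle up to isomorphism. Indeed, a lift classifies such a bundle, and the classifying map of any such bundle is homotopic to a lift.

\begin{lemma}\label{lem:cells}
Let $X$ be a finite dimensional proper $G$-$CW$-complex, let $Z=X_G$, and let $k\ge0$. Suppose that for each cell $G/H\times D^j$ the space $\Gamma(BH)$ is $(j+k)$-connected, where $BH=EG/H$ maps to $Z$ through the center of the cell. Then $\Gamma(Z)$ is $k$-connected.
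\end{lemma}

\begin{proof}
Let $Z_j$ be the Borel construction of the $j$-skeleton. The restriction $\Gamma(Z_j)\to\Gamma(Z_{j-1})$ is a pullback of the product, over the equivariant $j$-cells, of the fibrations
\[
\Gamma(BH\times D^j)\to\Gamma(BH\times S^{j-1}).
\]
Since $D^j$ is contractible, such a fibration is equivalent to
\[
\map(D^j,\Gamma(BH))\to\map(S^{j-1},\Gamma(BH)).
\]
All its fibers are non-empty and equivalent to $\Omega^j\Gamma(BH)$, so they are $k$-connected. The claim follows by induction on $j$, starting from the one-point space $\Gamma(\emptyset)$.
\end{proof}

The next lemma is a standard form of obstruction theory for homotopy limits; compare~\cite{Woj}.

\begin{lemma}\label{lem:holim}
Let $k\ge1$ and $0\le s\le k$. Let $L$ be a diagram of $k$-connected spaces such that $\lim^j\pi_t(L)=0$ for all $j>s$ and all $t$. Then $\holim L$ is $(k-s)$-connected.
\end{lemma}

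\begin{proof}
The spaces are simply connected, so $\pi_t(L)$ is a diagram of abelian groups without a choice of base points. Let $L_t$ be the objectwise Postnikov section. Then $\holim L_k$ is contractible. For $t>k$ the $k$-invariant of the diagram~\cite{DK} gives a fiber sequence
\[
\holim L_t\to\holim L_{t-1}\to\holim K(\pi_t(L),t+1).
\]
The $i$-th homotopy group of the base is $\lim^{t+1-i}\pi_t(L)$, which vanishes for $0\le i\le t-s$. So the first map is $(t-s)$-connected. These connectivities are at least $k+1-s$ and tend to infinity. Hence $\holim L=\holim_t\holim L_t$ is $(k-s)$-connected.
\end{proof}

Let $\Or_p(H)$ be the category of the $H$-sets $H/P$, where $P$ runs through the $p$-subgroups of $H$, the trivial one included.

\begin{lemma}\label{lem:limits}
Let $H$ be a finite group and $M$ a contravariant functor from $\Or_p(H)$ to $\IZ_{(p)}$-modules. Then $\lim^jM=0$ for $j>s(H)$.
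\end{lemma}

\begin{proof}
The functor has a finite filtration whose quotients are each concentrated on one isomorphism class $H/P$. The higher limits of such a quotient are the groups $\Lambda^j(W;M(H/P))$ of~\cite[Section~5]{JMO}, where $W=N_H(P)/P$. By~\cite[Theorem~1.2]{Grodal},
\[
\Lambda^j(W;N)\cong H^{j-1}\bigl(\hom_W(\widetilde C_*(S_p(W)),N)\bigr)
\]
for every $\IZ_{(p)}W$-module $N$. Here $\widetilde C_*(S_p(W))$ is the augmented chain complex of the poset of non-trivial $p$-subgroups of $W$. This poset has dimension at most $s(H)-1$.
\end{proof}

\section{Finite isotropy groups}

Let $P$ be a finite $p$-group and $I(P)\subseteq R(P)$ the augmentation ideal. We use two known theorems. The first is Atiyah's completion theorem~\cite{Atiyah}. For $p$-groups it says that
\[
K^0(BP)=\IZ\oplus(\IZ_p\otimes I(P))\subseteq\IZ_p\otimes R(P),
\]
and that the exterior product gives isomorphisms
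\[
\IZ_p\otimes R(P)\otimes K^{-t}(\mathrm{pt})\xrightarrow{\cong}K^{-t}(BP;\IZ_p).
\]
The second is due to Dwyer and Zabrodsky~\cite{DZ}. For the $p$-completed form see~\cite[Section~3]{JMO}.

\begin{theorem}\label{the:DZ}
The assignment $\rho\mapsto B\rho$ is a bijection from the set of isomorphism classes of $n$-dimensional unitary representations of $P$ to $[BP,BU(n)]$, and also to $[BP,BU(n)\pc]$. If $C(\rho)\subseteq U(n)$ is the centralizer of $\rho(P)$, then the homomorphism $C(\rho)\times P\to U(n)$ induces a weak equivalence
\[
BC(\rho)\pc\to\map(BP,BU(n)\pc)_{B\rho}.
\]
\end{theorem}

Define $\Gamma_p(Y)$ in the same way as $\Gamma(Y)$, using the fibration $BU(n)\pc\to BU\pc$ with fiber $F\pc$.

\begin{lemma}\label{lem:pgroup}
Let $m\ge1$. Let $a\in K^0(BP)$ be the class of a representation $\rho$ containing every irreducible representation at least $m$ times. Then $\Gamma_p(BP)$ is $2m$-connected, and its homotopy groups are $\IZ_{(p)}$-modules.
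\end{lemma}

\begin{proof}
The ring $R(P)$ injects into $K^0(BP;\IZ_p)$. So by Theorem~\ref{the:DZ} only the component of $B\rho$ lies over the component of $a$, and $\Gamma_p(BP)$ is the homotopy fiber of
\[
\phi\colon BC(\rho)\pc\to\map(BP,BU\pc)_a.
\]
Write $\rho=\bigoplus_iV_i\otimes\IC^{m_i}$, where $V_i$ runs through all irreducible representations. Then $C(\rho)=\prod_iU(m_i)$. For $t\ge1$ the map $\pi_t(\phi)$ has the form
\[
\bigoplus_i\IZ_p\otimes\pi_t(BU(m_i))\to K^{-t}(BP;\IZ_p)=\IZ_p\otimes R(P)\otimes\pi_t(BU).
\]
A family of bundles $\xi_i$ over $S^t$ goes to the reduced class of the bundle $\bigoplus_iV_i\otimes\xi_i$ over $BP\times S^t$, which is $\sum_i[V_i]\otimes([\xi_i]-m_i)$. An additive map between finitely generated $\IZ_p$-modules is $\IZ_p$-linear. Hence $\pi_t(\phi)$ is the direct sum of the stabilization maps, tensored with $\IZ_p$. It is bijective for $t\le2m$, because $m_i\ge m$. For $t=2m+1$ its target is zero. This proves the connectivity statement. The last assertion follows from the long exact homotopy sequence and the Five Lemma.
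\end{proof}

\begin{theorem}\label{the:finite}
Let $H$ be a finite group, and let $a\in K^0(BH)$ be $m$-ample, where $m\ge1$ and $2m\ge s(H)$. Then $\Gamma(BH)$ is $(2m-s(H))$-connected.
\end{theorem}

\begin{proof}
Put $s=s(H)$. Restriction to the trivial subgroup shows that the rank $n$ of $a$ is at least $m$. If $H=1$, then $\Gamma(BH)\simeq F$ and we are done. So assume $s\ge1$.

Fix a prime $p$. The homotopy colimit of the $H$-sets $H/P$ over $\Or_p(H)$ is the nerve of the category of pointed orbits. That category has the initial object $(H/1,1)$, so the nerve is contractible. Therefore $BH$ is the homotopy colimit of the spaces $EH\times_HH/P\simeq BP$, and
\[
\Gamma_p(BH)\simeq\holim_{H/P\in\Or_p(H)}\Gamma_p(EH\times_HH/P).
\]
By Lemmas~\ref{lem:pgroup}, \ref{lem:limits} and~\ref{lem:holim}, this space is $(2m-s)$-connected.

It remains to assemble the primes. Let $Y$ be $BU(n)$ or $BU$. As $Y$ is simply connected and of finite type, it is the homotopy pullback of
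\[
Y_\IQ\to\Bigl(\prod_pY\pc\Bigr)_\IQ\leftarrow\prod_pY\pc,
\]
see~\cite[Chapter~VI]{BK}. Since $BH$ is rationally acyclic, the space of pointed maps from $BH$ to a simply connected rational space is weakly contractible. Thus
\[
\map_*(BH,Y)\simeq\prod_p\map_*(BH,Y\pc).
\]
So $\map(BH,Y)$ is the homotopy pullback of $Y\to\prod_pY\pc$ and the evaluation map $\prod_p\map(BH,Y\pc)\to\prod_pY\pc$. Taking fibers along $BU(n)\to BU$, we obtain a fiber sequence
\[
\prod_p\operatorname{hofib}\bigl(\Gamma_p(BH)\to F\pc\bigr)\to\Gamma(BH)\to F.
\]
The spaces $F$ and $F\pc$ are $2n$-connected, and $2n-1\ge2m-s$. Hence fiber and base are both $(2m-s)$-connected, and so is $\Gamma(BH)$.
\end{proof}

We also need the following character arguments, which go back to Adams~\cite{Adams}.

\begin{lemma}\label{lem:characters}
Let $P$ be a finite $p$-group and $a\in K^0(BP)$.
\begin{enumerate}
\item If $\res_Ca\in R(C)$ for all cyclic $C\subseteq P$, then $a\in R(P)$.
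\item If $P$ is cyclic and $\lambda^k(a)=0$ for $k>n$, then $a$ is the class of a representation of dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Artin's induction theorem there are $z_C\in R(C)$ with $|P|\cdot1=\sum_C\ind_C^Pz_C$. In $\IZ_p\otimes R(P)$ we get
\[
|P|\cdot a=\sum_C\ind_C^P(z_C\cdot\res_Ca)\in R(P).
\]
The claim follows because $\IZ_p/\IZ$ has no $p$-torsion.

(2) Regard the elements of $\IZ_p\otimes R(P)$ as functions from $P$ to $\overline{\IQ}_p$, and let $g$ generate $P$. The formula $\psi^j(a)(g)=a(g^j)$ holds on $R(P)$, and hence on $K^0(BP)$ by continuity. Write
\[
\sum_k\lambda^k(a)(g)\,t^k=\prod_{i=1}^{n'}(1+\alpha_it)
\]
with $n'\le n$ and $\alpha_i\ne0$. Newton's identities give $a(g^j)=\sum_i\alpha_i^j$ for $j\ge1$. Therefore $\sum_i\alpha_i^j(\alpha_i^{|P|}-1)=0$ for all $j\ge1$. The Vandermonde determinant of the distinct $\alpha_i$ is non-zero, so $\alpha_i^{|P|}=1$ for all $i$. Thus $a$ is the character of the representation in which $g$ has the eigenvalues $\alpha_i$.
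\end{proof}

\section{Classification and decompletion theorems}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{the:classification}]
The complex $X$ has dimension at most $2m$. Let $a$ be $m$-ample of rank $n$, and put $k=2m-D(X)\ge0$. For a cell $G/H\times D^j$ the pullback of $a$ to $BH$ is $m$-ample, and $2m-s(H)\ge j+k$. By Theorem~\ref{the:finite} and Lemma~\ref{lem:cells}, the space $\Gamma(X_G)$ is $k$-connected. This proves (1). Assertion (2) follows from the long exact homotopy sequence of the fibration $\map(X_G,BU(n))\to\map(X_G,BU)$, whose fiber over $a$ is $\Gamma(X_G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:decompletion}]
The number $D(X)$ is finite. Fix $m\ge1$ with $2m\ge D(X)$. By~\cite[Section~2]{LO1}, a finite dimensional proper $G$-$CW$-complex with isotropy groups of bounded order carries a $G$-vector bundle whose fiber at each point $x$ is a non-zero multiple of the regular representation of $G_x$. Let $\eta$ be the induced bundle over $X_G$. It is $1$-ample.

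By Theorem~\ref{the:DZ}, every bundle $\xi$ over $X_G$ restricts at each local pair to an actual representation. So $\xi\oplus\eta^{\oplus m}$ is $m$-ample. If $\xi$ and $\xi'$ have the same class in $K^0(X_G)$, then Theorem~\ref{the:classification} gives $\xi\oplus\eta^{\oplus m}\cong\xi'\oplus\eta^{\oplus m}$. Hence $\beta$ is injective.

The class of a bundle is $\lambda$-finite, so (a) implies (d). By Lemma~\ref{lem:characters}~(2), (d) implies (c).

Assume (c). By Lemma~\ref{lem:characters}~(1), every $a_{P,x}$ lies in $R(P)$. The values of its character can be computed on cyclic subgroups, so they are bounded independently of $(P,x)$. Since $|P|$ is bounded, the multiplicities are bounded too. This is (b).

Assume (b). For large $l$ the class $a+l[\eta]$ is $m$-ample. By Theorem~\ref{the:classification} it is the class of a bundle $\xi$, and then $a=\beta([\xi]-l[\eta])$. This is (a).
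\end{proof}

\begin{remark}\label{rem:sharp}
Neither hypothesis of Theorem~\ref{the:decompletion} can be dropped. For $G=1$ and $X=\IC P^\infty$ every class satisfies (b). But by~\cite{JO} the image of $\beta$ is $R(S^1)$, which is countable, while $K^0(X)$ is not.

Next let $G$ be the free product of the groups $\IZ/2^k$ for $k\ge1$, acting on its Bass--Serre tree $X$. Let $\chi_k$ be a faithful character of $\IZ/2^k$. Since $X_G\simeq\bigvee_kB\IZ/2^k$, there is a class of rank zero that restricts to $\sum_{j=1}^{2^k}(-1)^j\chi_k^j$ for all $k$. Adding the identity map of $\IZ/2^k$ to the list of test maps is all that is needed to see that it is not in the image of $\beta$: if it were $[\xi]-[\xi']$, then $\xi'$ would have rank at least $2^{k-1}$ for every $k$. Thus a class can be a virtual representation on every finite subgroup, with multiplicities $\pm1$ on all maximal ones, without being a virtual bundle.
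\end{remark}

\section{The Grothendieck group of a Borel construction}\label{sec:formula}

In this section $X$ is a finite proper $G$-$CW$-complex. Products over $p$ are taken over the finite set $\calp(X)$ of primes dividing the order of some isotropy group. Put
\[
c_p(X)=\sum_{(g)\in\con_p(G)}\bigl|\pi_0(C_G\langle g\rangle\backslash X^g)\bigr|,\qquad
e_p(X)=\sum_{(g)\in\con_p(G)}\ \sum_{i\ge1}\dim_\IQ H^{2i}(C_G\langle g\rangle\backslash X^g;\IQ).
\]
Let $q\colon X_G\to G\backslash X$ be the projection, and let $W_p=K^1(q;\IZ_p)$ be the relative group of $q$. By~\cite[Theorems~3.6 and~3.7]{JL}, $W_p$ is a finitely generated $\IZ_p$-module of rank $c_p(X)+e_p(X)$, and the long exact sequence of $q$ yields an exact sequence
\begin{equation*}\tag{$*$}
0\to A\to K^0(G\backslash X)\xrightarrow{q^*}K^0(X_G)\xrightarrow{\partial}\prod_pW_p\to C\to0
\end{equation*}
with $A$ and $C$ finite. Let $B$ be the torsion subgroup of $\prod_pW_p$.

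Let $L_p$ be the group of families $u=(u_{P,x})$, indexed by the local pairs with $P$ a $p$-group, with the following properties: $u_{P,x}$ lies in $I(P)$, it depends only on the component of $x$ in $X^P$, and the family is compatible with restriction and conjugation. There are only finitely many $G$-orbits of pairs consisting of $P$ and a component of $X^P$. So $L_p$ is the kernel of a map of finitely generated free abelian groups, and $\IZ_p\otimes L_p$ is the group of compatible families with entries in $\IZ_p\otimes I(P)$.

Taking characters identifies $\IC\otimes L_p$ with the $G$-invariant functions on the set of pairs $(g,c)$, where $g\ne1$ has $p$-power order and $c\in\pi_0(X^g)$. Hence $L_p\cong\IZ^{c_p(X)}$.

The group $W_p$ is natural in $X$, and for $X=G/P$ it is $\IZ_p\otimes I(P)$. This gives a $\IZ_p$-linear map
\[
r_p\colon W_p\to\IZ_p\otimes L_p.
\]
If $a\in K^0(X_G)$ has rank $n$, then $r_p$ sends the $p$-component of $\partial a$ to the family $(a_{P,x}-n)$. Let $\IK_G(X)$ be the Grothendieck group of $G$-vector bundles over $X$.

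\begin{lemma}\label{lem:index}
The image of $\IK_G(X)$ in $\prod_pL_p$ has finite index. Each $r_p$ has finite cokernel.
\end{lemma}

\begin{proof}
Let $u\in L_p$ correspond to the function $\chi(g,c)$. For a finite subgroup $H$ and $x\in X^H$ define a class function $f_{H,x}$ on $H$. Its value at $g$ is $\chi(g,[x])$ if $g\neq1$ has $p$-power order, and zero otherwise. For $k$ prime to $|H|$, the value $f_{H,x}(g^k)$ is obtained from $f_{H,x}(g)$ by the automorphism $\zeta\mapsto\zeta^k$ of the $|H|$-th cyclotomic field. So $f_{H,x}\in\IQ\otimes R(H)$.

These functions are compatible, and so they define an element $f$ of the Bredon cohomology group $H^0_G(X;\IQ\otimes R(-))$. The equivariant Chern character of~\cite[Section~5]{LO2} is an isomorphism
\[
\IQ\otimes\IK_G(X)\xrightarrow{\cong}\bigoplus_{i\ge0}H^{2i}_G(X;\IQ\otimes R(-)),
\]
and its component in degree zero records the fibers. Hence some positive multiple $Nf$ is the family of fibers of a virtual $G$-vector bundle. The image of this virtual bundle is $Nu$ in $L_p$, and zero in $L_l$ for $l\ne p$. This proves the first claim. The second follows because $r_p$ is $\IZ_p$-linear.
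\end{proof}

\begin{theorem}[Vector bundles over the Borel construction]\label{the:formula}
Let $X$ be a finite proper $G$-$CW$-complex.
\begin{enumerate}
\item There is an exact sequence
\[
0\to\IK(X_G)\xrightarrow{\beta}K^0(X_G)\to\prod_p(\IZ_p/\IZ)^{c_p(X)}\to0.
\]
\item There is an exact sequence
\[
0\to A\to K^0(G\backslash X)\to\IK(X_G)\to B\times\prod_p\bigl(\IZ^{c_p(X)}\times\IZ_p^{\,e_p(X)}\bigr)\to C\to0.
\]
\item If all $e_p(X)$ vanish, then $\IK(X_G)$ is finitely generated and $\IK_G(X)\to\IK(X_G)$ has finite cokernel. Otherwise there are $2^{\aleph_0}$ vector bundles over $X_G$ with the same rank and the same integral Chern classes whose classes in $K^0(X_G)$ are distinct.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the composite
\[
K^0(X_G)\xrightarrow{\partial}\prod_pW_p\xrightarrow{\prod r_p}\prod_p\IZ_p\otimes L_p\to\prod_p(\IZ_p/\IZ)\otimes L_p.
\]
Its kernel consists of the classes $a$ with $a_{P,x}\in R(P)$ for all local pairs. Since $X$ is finite, the multiplicities of such a class are automatically bounded. So the kernel is $\IK(X_G)$ by Theorem~\ref{the:decompletion}. The cokernel is finite by $(*)$ and Lemma~\ref{lem:index}. It is also divisible, because $\IZ_p/\IZ$ is. Hence it is zero.

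(2) Put $W_p'=r_p^{-1}(L_p)$, so that $\IK(X_G)=\partial^{-1}(\prod_pW'_p)$. By Lemma~\ref{lem:index}, the kernel of $r_p$ is a finitely generated $\IZ_p$-module of rank $e_p(X)$. It contains the torsion of $W_p$. The group $r_p(W_p')$ has finite index in $L_p$, so it is free abelian of rank $c_p(X)$. Therefore
\[
\prod_pW_p'\cong B\times\prod_p\bigl(\IZ^{c_p(X)}\times\IZ_p^{\,e_p(X)}\bigr).
\]
By the argument for (1), the quotient $W_p/W_p'$ is isomorphic to the divisible group $(\IZ_p/\IZ)\otimes L_p$. So $\prod_pW'_p$ still maps onto the finite group $C$. Restricting $(*)$ to $\IK(X_G)$ and $\prod_pW_p'$ gives the sequence.

(3) Suppose that all $e_p(X)$ vanish. Finite generation follows from (2). The kernels of the maps $r_p$ are finite, so the image of $K^0(G\backslash X)$ has finite index in the kernel of $\IK(X_G)\to\prod_pL_p$. Since $G\backslash X$ is a finite complex, this image comes from $G$-vector bundles over $X$. Now apply Lemma~\ref{lem:index}.

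Suppose that some $e_p(X)$ is positive. By (2), $\IK(X_G)$ has cardinality $2^{\aleph_0}$. So does its generating set of classes of bundles. Each group $H^i(X_G;\IZ)$ is finitely generated, by induction over the cells of $X$. Thus there are only countably many possibilities for the rank and the Chern classes of a bundle. By K\"onig's theorem, a set of cardinality $2^{\aleph_0}$ is not a countable union of smaller sets. So one of these possibilities occurs for $2^{\aleph_0}$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Take $X=\underline EG$. Then $X_G\simeq BG$. For each finite subgroup $P$ the space $X^P$ is contractible, and $a_{P,x}$ is the restriction of $a$ to $BP$. For $g$ of finite order, $X^g$ is a contractible proper $C_G\langle g\rangle$-$CW$-complex. So $C_G\langle g\rangle\backslash X^g$ has the rational cohomology of $BC_G\langle g\rangle$. Hence $c_p(X)=c_p$ and $e_p(X)=e_p$. The result follows from Theorems~\ref{the:decompletion} and~\ref{the:formula}.
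\end{proof}

\section{Examples}

\begin{example}
Let $G=\IZ^2\times\IZ/p$. Then $K^0(BG)$ is the sum of two copies of $K^0(B\IZ/p)$, which belong to the bottom cell and the top cell of the torus. Theorem~\ref{the:main}~(1) cuts the first copy down to $R(\IZ/p)$ and imposes no condition on the second. So the maps $\IK_G(\underline EG)\to\IK(BG)\to K^0(BG)$ are proper inclusions
\[
\IZ^{2p}\subset\IZ^{p+1}\times\IZ_p^{\,p-1}\subset\IZ^2\times\IZ_p^{\,2p-2}.
\]
\end{example}

\begin{example}
Let $G=SL_3(\IZ)$. The space $G\backslash\underline EG$ is contractible, $c_2=4$, $c_3=2$, all other $c_p$ vanish, and the relevant centralizers are rationally acyclic; see~\cite[Section~6]{JL}. By Tezuka and Yagita~\cite{TY}, the group $K^0(BG)\cong\IZ\times\IZ_2^4\times\IZ_3^2$ is torsion-free. Theorem~\ref{the:main} gives
\[
\IK(BSL_3(\IZ))\cong\IZ^7.
\]
\end{example}

\begin{example}
Let $G$ be a cocompact Fuchsian group whose cone points have orders $\gamma_1,\dots,\gamma_t$. Let $|\gamma|_p$ be the largest power of $p$ dividing $\gamma$. Centralizers of non-trivial torsion elements are finite, so all $e_p$ vanish, and $c_p=\sum_i(|\gamma_i|_p-1)$. The quotient $S=G\backslash\underline EG$ is a closed orientable surface. The Mayer--Vietoris sequence
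\[
0\to K^0(S)\to K^0(BG)\to\prod_i\widetilde K^0(B\IZ/\gamma_i)
\]
shows that $K^0(BG)$ is torsion-free. Hence $\IK(BG)$ is free abelian of rank
\[
2+\sum_{i=1}^t\sum_p\bigl(|\gamma_i|_p-1\bigr).
\]
\end{example}

\begin{example}
Let $G=Sp_{2g}(\IZ)$ with $g\ge3$. The element $-1$ is central of order two, and $H^2(BG;\IQ)\ne0$, as the signature class shows~\cite{Meyer}. So $e_2\ge1$. Therefore $BG$ carries $2^{\aleph_0}$ stably distinct vector bundles with the same rank and the same integral Chern classes. Only countably many of them come from $G$-vector bundles over $\underline EG$, since $\IK_G(\underline EG)$ is finitely generated.
\end{example}

\end{document}
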